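\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Mult}{\operatorname{Mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On Multiplicity and Corank in Graph Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Patterson's theorem that the multiplicity of a point of a configuration hypersurface equals its corank.
One block determinant shows that the leading term of a configuration polynomial at a point is the configuration polynomial of the radical at that point.
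The theorem follows by reading off the degree.
The proof works over every field and also gives the tangent cone.
\end{abstract}

\section{Introduction}
Attach a variable $A_e$ to each edge of a connected graph $G$.
Summing over the spanning trees $T$ gives the first graph polynomial
\[
\Psi_G(A)=\sum_T\prod_{e\notin T}A_e,
\]
which occurs in the denominator of the parametric Feynman integral of $G$.
Bloch, Esnault, and Kreimer~\cite[Proposition~2.2]{BEK} express $\Psi_G$ as the determinant of the bilinear form $\sum_e A_ev_ew_e$ on the first homology of $G$.
The same determinant can be formed on any subspace $W$ of a coordinate space $K^E$, and it is then called the \emph{configuration polynomial} $\Psi_W$.
Patterson~\cite{Patterson} showed that the second graph polynomial is also of this kind.
His main theorem states that, in characteristic zero, the multiplicity of a point of the hypersurface $\Psi_W=0$ is the corank of the bilinear form at that point.

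Patterson's proof has two parts.
The first uses Pl\"ucker coordinates to show that each iterated partial derivative of $\Psi_W$ is either zero or a multiple of the configuration polynomial of a coordinate section of $W$, and it determines which case occurs.
The second recovers the rank of a form from its restrictions to these sections by induction.
The simplest earlier proof that we know is due to Bloch~\cite[Theorem~3.7]{Bloch}; it is written for graphs but adapts to configurations.
Bloch keeps the formula for the derivatives and replaces the induction by two short lemmas, one for each inequality between multiplicity and corank.
Denham, Schulze, and Walther~\cite[Theorem~4.17]{DSW} give a simple proof, over any field, of the case that describes the non-smooth locus.

Our goal is to do without both parts.
The radical $R$ of the form at a point $a$ is again a subspace of $K^E$, so it has a configuration polynomial of its own.
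Proposition~\ref{P:leading} shows that
\[
\Psi_W(a+A)=c\,\Psi_R(A)+\text{terms of higher degree},\qquad c\neq0.
\]
A configuration polynomial is never zero, so the multiplicity at $a$ is $\deg\Psi_R=\dim R$, which is the corank.

The ingredients are not new.
The block expansion in Proposition~\ref{P:leading} is the classical way to find tangent cones of determinantal varieties (see Kempf~\cite{Kempf} and Harris~\cite[Lectures~20 and~22]{Harris}).
For a general family of matrices it gives only the well-known inequality that multiplicity is at least corank, which is used for example in the proof of Theorem~1.3 in~\cite{BM}.
The nonvanishing statement, Lemma~\ref{L:nonzero}, is a small part of the Pl\"ucker expansion in~\cite[Corollary~1.4]{BEK}.
When we apply it to $R$, it selects the same coordinates as Bloch's second lemma~\cite[Lemma~3.9]{Bloch}.
Our contribution is the observation that these two facts alone prove the theorem.
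Both are proved below, and no proof relies on a cited result.

Section~\ref{S:configurations} contains the definitions and the nonvanishing lemma.
Section~\ref{S:singularities} proves the theorem and describes the tangent cones.
Section~\ref{S:conclusion} compares the argument with the earlier ones.

\section{Configurations}\label{S:configurations}
Throughout, $K$ is an arbitrary field and $E$ is a finite set.
Each $a\in K^E$ defines a symmetric bilinear form on $K^E$,
\[
B_E(a)(v,w)=\sum_{e\in E}a_ev_ew_e.
\]

\begin{definition}[Configuration Polynomial]
A \emph{configuration} is a linear subspace $W\subseteq K^E$.
Choose a matrix $P$ whose rows are a basis of $W$, let $A=(A_e)_{e\in E}$ be variables, and put
\[
M_W(A)=P\,\diag(A_e)_{e\in E}\,P^{\mathsf T},\qquad \Psi_W(A)=\det M_W(A).
\]
The \emph{configuration hypersurface} $X_W\subseteq\mathbb P(K^E)$ is defined by $\Psi_W=0$.
\end{definition}

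Thus $M_W(a)$ is the matrix of $B_E(a)|_W$ in the chosen basis.
The entries of $M_W(A)$ are linear forms, so $\Psi_W$ is homogeneous of degree $\dim W$.
Replacing $P$ by $QP$, with $Q$ invertible, multiplies $\Psi_W$ by the nonzero constant $(\det Q)^2$, so we may use whichever basis is convenient.
The determinant of an empty matrix is $1$.

\begin{definition}[Radical]
The \emph{radical} of $B_E(a)|_W$ is the configuration
\[
R=\{w\in W\mid B_E(a)(w,v)=0\text{ for all }v\in W\}\subseteq K^E.
\]
Its dimension, $\dim W-\rank M_W(a)$, is the \emph{corank} of $a$.
\end{definition}

\begin{lemma}[Configuration Polynomials are Nonzero]\label{L:nonzero}
For every configuration $W$, there is a set $F\subseteq E$ of size $\dim W$ such that $\prod_{e\in F}A_e$ has nonzero coefficient in $\Psi_W$.
\end{lemma}
\begin{proof}
The rows of $P$ are independent, so some set $F$ of columns forms an invertible square matrix $P_F$.
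Setting $A_e=0$ for $e\notin F$ turns $\Psi_W$ into
\[
\det\bigl(P_F\,\diag(A_e)_{e\in F}\,P_F^{\mathsf T}\bigr)=(\det P_F)^2\prod_{e\in F}A_e.\qedhere
\]
\end{proof}

\section{Singularities of Configuration Hypersurfaces}\label{S:singularities}
We state and prove Patterson's theorem in Section~\ref{S:main}.
The same computation gives the tangent cones in Section~\ref{S:cones}.

\subsection{Multiplicity and Corank}\label{S:main}
For $k\geq0$, let $I_k$ be the ideal generated by $\Psi_W$ and its partial derivatives of order at most $k$, and let $\Sing_{\geq k}X_W$ be its set of zeros in $\mathbb P(K^E)$.\footnote{In~\cite{Patterson} these ideals are defined by repeatedly passing from an ideal $I$ to the ideal $S(I)$ generated by the first partials of all elements of $I$.
The two definitions agree.
The product rule gives $S(I_k)\subseteq I_{k+1}$.
Conversely, $S(I_k)$ contains the derivatives of $\Psi_W$ of orders $1,\dots,k+1$, and it contains $\Psi_W=\partial_e(A_e\Psi_W)-A_e\partial_e\Psi_W$, where $\partial_e=\partial/\partial A_e$.}
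The set of points of multiplicity $k\geq1$ and the degeneracy loci are
\begin{align*}
\Mult_kX_W&=\Sing_{\geq k-1}X_W-\Sing_{\geq k}X_W,\\
D_j(B_E|_W)&=\{[a]\in\mathbb P(K^E)\mid\rank M_W(a)\leq j\}.
\end{align*}
In characteristic zero, the following is the main theorem of~\cite[Section~4.2]{Patterson}.

\begin{theorem}[Multiplicity Equals Corank]\label{T:main}
Let $W\subseteq K^E$ be a configuration of dimension $m\geq1$.
For every $k\geq0$,
\[
\Sing_{\geq k}X_W=D_{m-k-1}(B_E|_W).
\]
In particular, for $k\geq1$, the set $\Mult_kX_W$ consists of the points of corank $k$.
\end{theorem}

\begin{proposition}[Leading Term]\label{P:leading}
Let $a\in K^E$, let $R$ be the radical of $B_E(a)|_W$, and let $r=\dim R$.
There is a nonzero $c\in K$ such that
\[
\Psi_W(a+A)=c\,\Psi_R(A)+\text{terms of degree greater than }r.
\]
\end{proposition}
\begin{proof}
Extend a basis of $R$ to a basis of $W$. In this basis,
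\[
M_W(a)=\begin{pmatrix}0&0\\0&N\end{pmatrix},\qquad
M_W(A)=\begin{pmatrix}M_R(A)&C\\C^{\mathsf T}&H\end{pmatrix},
\]
where $C$ and $H$ are matrices of linear forms.
The square matrix $N$ has size $m-r$ and rank $m-r$, so $c=\det N$ is nonzero.
Let $t$ be a new variable.
Use $M_W(a+tA)=M_W(a)+tM_W(A)$ and take a factor $t$ out of each of the first $r$ rows:
\[
\Psi_W(a+tA)=t^r\det\begin{pmatrix}M_R(A)&C\\tC^{\mathsf T}&N+tH\end{pmatrix}.
\]
At $t=0$ the last matrix is block triangular, with determinant $c\,\Psi_R(A)$.
This proves the claim, because the coefficient of $t^j$ in $\Psi_W(a+tA)$ is the part of $\Psi_W(a+A)$ of degree $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $a\neq0$ have radical $R$ and corank $r$.
By Proposition~\ref{P:leading}, $\Psi_W(a+A)$ has no terms of degree less than $r$, and by Lemma~\ref{L:nonzero} applied to $R$, it contains a squarefree monomial of degree $r$.
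For a multi-index $J$, the value $\partial^J\Psi_W(a)$ is $J!$ times the coefficient of $A^J$ in $\Psi_W(a+A)$, and $J!=1$ when $A^J$ is squarefree.
So the least order of a derivative of $\Psi_W$ that does not vanish at $a$ is exactly $r$.
Hence $[a]\in\Sing_{\geq k}X_W$ if and only if $r>k$, that is, if and only if $\rank M_W(a)\leq m-k-1$.
\end{proof}

\begin{remark}
As in~\cite{Patterson}, the theorem is an equality of sets.
It applies over every extension field of $K$, so the schemes defined by the derivatives and by the minors have the same support.
The schemes themselves can differ, already for $k=1$~\cite{DSW}.
\end{remark}

\begin{example}[Role of the Nonvanishing Lemma]
The proof of Proposition~\ref{P:leading} works for any linear family of symmetric matrices, but the theorem does not.
The family
\[
\begin{pmatrix}0&A_2\\A_2&A_1\end{pmatrix}
\]
has corank one at $[1:0]$, while its determinant $-A_2^2$ vanishes there to order two.
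The reason is that the whole family restricts to zero on the radical at that point.
Lemma~\ref{L:nonzero} rules this out for configurations, and it is the only step that uses the special shape of $B_E$.
\end{example}

\subsection{Tangent Cones}\label{S:cones}
The affine tangent cone of a hypersurface at a point is defined by the lowest nonzero homogeneous part of its equation in affine coordinates centered at the point.
Homogenizing that part defines the projective tangent cone.

\begin{corollary}[Tangent Cones are Configuration Hypersurfaces]\label{C:cone}
Let $[a]\in X_W$, and let $R$ be the radical of $B_E(a)|_W$.
The projective tangent cone to $X_W$ at $[a]$ is $X_R$.
\end{corollary}
\begin{proof}
Scale $a$ so that $a_i=1$ for some $i\in E$, and use the coordinates $y=A/A_i-a$ on the chart $A_i\neq0$.
The local equation of $X_W$ is $\Psi_W(a+y)$.
Since $M_R(a)=0$, we have $\Psi_R(y)=\Psi_R(A/A_i)$, which is nonzero by Lemma~\ref{L:nonzero}.
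By Proposition~\ref{P:leading}, the lowest part of the local equation is therefore $c\,\Psi_R(A/A_i)$, and its homogenization is $c\,\Psi_R(A)$.
\end{proof}

Over an algebraically closed field of characteristic zero, Patterson~\cite[Section~4.3]{Patterson} writes the equation of this cone as a sum over coordinate sections of $W$.
He also relates it to a linear section of the tangent cone of the generic symmetric determinant.
Corollary~\ref{C:cone} is a closed form of those descriptions.

\begin{example}[Four Parallel Edges]
We revisit the example in~\cite[Section~4.3]{Patterson}.
Let $G$ consist of two vertices joined by four edges.
For a suitable orientation, $W=H_1(G,K)$ has the basis $e_1+e_2$, $e_2+e_3$, $e_3+e_4$.
At $a=(1,0,0,0)$ we have $M_W(a)=\diag(1,0,0)$, so the last two basis vectors span $R$.
The point has multiplicity two, and its tangent cone is defined by
\[
\Psi_R=\det\begin{pmatrix}A_2+A_3&A_3\\A_3&A_3+A_4\end{pmatrix}=A_2A_3+A_2A_4+A_3A_4.
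\]
\end{example}

\section{Conclusion}\label{S:conclusion}
The proofs of Patterson and Bloch first identify all the derivatives of $\Psi_W$ in terms of coordinate sections of $W$, and then decide on which sections the form at $a$ is degenerate.
Expanding at $a$ in a basis adapted to the radical removes both tasks.
It needs no formula for derivatives as configuration polynomials, no case distinction between dependent and independent sets of coordinates, and no rank estimates on sections.
What remains is one block determinant and the fact that a configuration polynomial is nonzero, a fact that is needed anyway for $X_W$ to be a hypersurface.

\end{document}
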